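# Higher Symmetries of Generalized Toda Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Local symmetries of arbitrary order are studied for two-dimensional field theories whose exponential interaction is given by two coupling matrices $K$ and $H$, with $HK$ irreducible. For finitely many fields, every symmetry comes from a point symmetry by letting its arbitrary functions depend on chiral currents, unless $HK$ is a Cartan matrix of finite or affine type up to a scaling of its columns. For infinite and semi-infinite theories the only possible exceptions are five infinite Dynkin diagrams. In particular, hyperbolic Toda theories have no chiral currents, of any spin, beyond those built from the energy-momentum tensor.*

## 1. Introduction

This article is concerned with the generalized (Lie–Bäcklund) symmetries, of all orders, of the systems

$$u_{n,xy}=\sum_m K_{nm}\exp\Big(\sum_l H_{ml}u_l\Big).\tag{1.1}$$

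The matrices $K$ and $H$ are real and constant. There may be $N$ fields and $M$ exponentials, or infinitely many of both. In the second case each row of $H$ and of $K$ has finitely many nonzero entries. The rows $h_m$ of $H$ are distinct and nonzero, and the columns $k_m$ of $K$ are nonzero.

Regarding $h_m$ as a linear form on the space $V$ of field values, we write

$$u_{xy}=F(u)=\sum_m k_m e^{h_m(u)},\qquad a_{lm}=h_l(k_m)=(HK)_{lm},\qquad C_{lm}=\frac{2a_{lm}}{a_{mm}}.\tag{1.2}$$

The matrix $C$ is defined when no $a_{mm}$ vanishes. We call $HK$ *irreducible* if there are at least two exponentials and any two indices $l,m$ are joined by a chain $l=i_0,\dots,i_r=m$ with all $a_{i_si_{s+1}}\ne0$.

Lafortune, Winternitz and Martina [1] introduced this class and found its Lie point symmetries; see also [2]. When $HK$ has no zero column, their result in evolutionary form is

$$\varphi=Lu+f\,u_x+\bar f\,u_y+\psi+\bar\psi,\qquad HL=0,\quad LK=0,\quad H(\psi+\bar\psi)=(D_xf+D_y\bar f)\,\mathbf 1.\tag{1.3}$$

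Here $L$ is a constant matrix and $\mathbf 1=(1,1,\dots)^T$. The scalar $f$ and the vector $\psi$ depend on $x$, while $\bar f$ and $\bar\psi$ depend on $y$. Higher symmetries were left aside in [1].

A local function $I$ with $D_yI=0$ on solutions is called an *integral*, or chiral current. Formula (1.3) remains a symmetry when $f,\psi$ are integrals and $D_x\bar f=0$, $D_x\bar\psi=0$. We call these symmetries *elementary*. Our main result is that, for finitely many fields and irreducible $HK$, a single non-elementary symmetry forces $C$ to be a Cartan matrix of finite or affine type. The symmetry may have any order and need not be polynomial. The system need not be Lagrangian or conformally invariant.

The exceptional theories are classical. Those of finite type have complete sets of integrals [3, 4], from which higher symmetries can be built [5]. Those of affine type have hierarchies of higher symmetries [6]–[9].

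Less has been proved in the converse direction. Zhiber and Shabat [10] settled the case of one field. Shabat and Yamilov [4] showed that a *complete* set of integrals forces a Cartan matrix of finite type. Their tool, the characteristic Lie algebra, was developed in [11] and more recently in [12]. Gebert, Inami and Mizoguchi [13] applied the Painlevé test to hyperbolic Cartan matrices, excluded new currents of spins 3 and 4, and conjectured that these theories are not integrable. The Painlevé analysis was extended to Lorentzian lattices in [14]. Quantum theories with a current of spin 3 were classified in [15]. We know of no earlier classification for several fields that starts from one symmetry of unspecified order.

Section 2 treats the determining equations for any range of $n$ and shows that $C$ must be a generalized Cartan matrix. Section 3 excludes indefinite type and describes the symmetries of finite theories. Infinite and semi-infinite theories are the subject of Section 4, and Section 5 contains conclusions.

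## 2. Determining Equations for Generalized Symmetries

### 2.1 Reduction to a chiral system

On solutions we use the coordinates $x$, $y$, $u$, $p_j=\partial_x^ju$ and $q_j=\partial_y^ju$ $(j\ge1)$, and put $p=p_1$. A *local function* is a smooth function of finitely many scalar coordinates, defined on a product of open intervals. A *symmetry* is a vector $\varphi$ whose components are local functions of uniformly bounded differential order, and which satisfies [16]

$$D_xD_y\varphi=F'(u)\varphi.\tag{2.1}$$

Let $\mathcal P$ be the ring of local functions of $x$ and the $p_j$ alone, and write $D=D_x$ on it. On $\mathcal P$ we have

$$D_y=\sum_m e^{h_m(u)}X_m,\qquad X_mx=0,\qquad X_mp_j=k_m\,(D+h_m(p))^{j-1}1.\tag{2.2}$$

The derivations $X_m$ are the characteristic vector fields of [4, 11]. For a linear form $\mu$ put $D_\mu=D+\mu(p)$. Since $D_x$ and $D_y$ commute,

$$X_mD_\mu=D_{\mu+h_m}X_m+\mu(k_m).\tag{2.3}$$

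The *order* of $g\in\mathcal P$ is the largest $j$ such that $g$ depends on $p_j$; functions of $x$ have order 0. If $g$ has order $r\ge1$, then $D_\mu g$ has order $r+1$. If $g=g(x)\neq0$ and $\mu\ne0$, then $D_\mu g$ has order 1. Hence

$$\mu\neq0\ \text{ and }\ D_\mu g\text{ depends on }x\text{ alone}\quad\Longrightarrow\quad g=0.\tag{2.4}$$

We first separate the two characteristic directions, as is done for one field in [10]. Let $\mathcal E$ be the set of finite sums $\sum e^{h_m(u)}g_m$ with $g_m\in\mathcal P$.

*If $g$ is local and $D_yg\in\mathcal E$, then $g\in\mathcal P$.* Indeed, $D_yg$ contains no $q_j$, so $g$ contains neither $u$ nor any $q_j$. Then $D_yg=g_y+\sum e^{h_m(u)}X_mg$, and linear independence of $1$ and the exponentials gives $g_y=0$. In particular, the integrals are the elements of $\mathcal P$ annihilated by all $X_m$.

Put $p_0=u$ and $\theta=D_y\varphi$. Let $\varphi_{(j)}$ and $\theta_{(j)}$ be the Jacobian matrices with respect to $p_j$. Differentiating (2.1) and the definition of $\theta$ gives

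$$\theta_{(j-1)}+D_x\theta_{(j)}=F'\varphi_{(j)}\quad(j\ge1),$$

$$\theta_{(j)}=D_y\varphi_{(j)}+\sum_{i>j}\varphi_{(i)}\frac{\partial D_x^{i-1}F}{\partial p_j}\quad(j\ge0).$$

Suppose that for all $i\ge j$ the entries of $\varphi_{(i)}$ lie in $\mathcal P$ and those of $\theta_{(i)}$ lie in $\mathcal E$. This holds for large $j$. The first relation puts $\theta_{(j-1)}$ in $\mathcal E$. The second then puts $D_y\varphi_{(j-1)}$ in $\mathcal E$, so that $\varphi_{(j-1)}$ is in $\mathcal P$. By descending induction all $\varphi_{(j)}$, $j\ge0$, have entries in $\mathcal P$.

The same holds with $x$ and $y$ exchanged. Thus $\partial\varphi/\partial u$ is a constant matrix $L$, and

$$\varphi=Lu+\varphi^+(x,p_1,p_2,\dots)+\varphi^-(y,q_1,q_2,\dots)+B(x,y).$$

Substitute this into (2.1). The terms without exponentials give $B_{xy}=0$, so $B$ can be absorbed into $\varphi^\pm$. The terms $u_ne^{h_m(u)}$ give $HL=0$. In the coefficient of $e^{h_m(u)}$ the two sets of variables separate, so

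$$D_{h_m}X_m\varphi^+-k_m\,h_m(\varphi^+)$$

is a constant vector. Applying any linear form that vanishes on $k_m$, and using (2.4), we find that $X_m\varphi^+$ is parallel to $k_m$. We arrive at the *chiral system*

$$X_m\varphi^+=k_mf_m,\qquad D_{h_m}f_m=h_m(\varphi^+)+\gamma_m,\tag{2.5}$$

with $f_m\in\mathcal P$ and constants $\gamma_m$. Equation (2.1) is equivalent to (2.5), its mirror image for $\varphi^-,\bar f_m,\bar\gamma_m$, and

$$HL=0,\qquad Lk_m=-(\gamma_m+\bar\gamma_m)k_m.\tag{2.6}$$

From now on $HK$ is irreducible. It then has no zero column, so (2.6) gives $\gamma_m+\bar\gamma_m=0$ and $LK=0$.

Apply $X_m$ to the second equation of (2.5), written for the index $l$. By (2.3),

$$D_{h_l+h_m}X_mf_l=a_{lm}(f_m-f_l).\tag{2.7}$$

In particular $X_mf_m=0$, by (2.4).

If all $f_m$ equal one function $f$, then $f$ and $\psi=\varphi^+-fp$ are integrals, and (2.5) reads $Df=h_m(\psi)+\gamma_m$. Conversely, (1.3) satisfies the determining equations with $f_m=f$ and $\bar f_m=\bar f$. Thus *a symmetry is elementary exactly when all the $f_m$ coincide and all the $\bar f_m$ coincide.*

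We also need a nilpotency property. By (2.3) and (2.7), a suitable $D_\mu$ maps $X_{m_1}\cdots X_{m_n}f_l$ to a constant linear combination of such expressions with $n-1$ factors. Each additional factor therefore lowers the bound on the order by one, until the order is 0. If all $f_l$ have order at most $r$, then

$$X_{m_1}\cdots X_{m_n}f_l=0\qquad\text{for }n>r.\tag{2.8}$$

### 2.2 Conditions on the coupling matrices

**(a) If two of the $f_m$ coincide, then all do.** Let $f_l=f_m=f$ with $l\ne m$, and put $\delta=h_l-h_m\neq0$. Subtracting the two equations (2.5) gives $\delta(p)f=\delta(\varphi^+)+\text{const}$. Hence, for any index $i$,

$$X_i(\delta(p)f)=\delta(k_i)f_i,\qquad X_i^2(\delta(p)f)=0.$$

If $\delta(k_i)=0$, the first equation gives $X_if=0$. If $\delta(k_i)\ne0$ and $X_if\neq0$, use (2.8) to choose the largest $s\ge1$ with $X_i^sf\ne0$. Then

$$0=X_i^{s+1}(\delta(p)f)=(s+1)\,\delta(k_i)\,X_i^sf,$$

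a contradiction. So $f$ is an integral.

Now (2.7) shows that $f_i=f$ and $a_{ij}\ne0$ imply $f_j=f$. By irreducibility all $f_j$ equal $f$.

Suppose that a non-elementary symmetry exists. After exchanging $x$ and $y$ if necessary, its functions $f_m$ are therefore *pairwise distinct*.

**(b) Integrality.** Let $l\ne m$ and $a_{lm}\neq0$, and put $g_n=X_m^nf_l$. By (2.7), $g_1\ne0$. Applying $X_m$ repeatedly to (2.7), and using $X_mf_m=0$, we get

$$D_{h_l+nh_m}g_n+n\Big(a_{lm}+\frac{n-1}{2}a_{mm}\Big)g_{n-1}=0,\qquad n\ge2.$$

The same coefficients govern the iterated commutators of characteristic vector fields [4, 11]. By (2.8) there is an $n\ge2$ with $g_{n-1}\ne0$ and $g_n=0$. For this $n$ we have $2a_{lm}=(1-n)a_{mm}$. Hence $a_{mm}\ne0$ and $C_{lm}$ is a negative integer.

Every column of $HK$ has a nonzero off-diagonal entry, so no $a_{mm}$ vanishes.

**(c) Symmetry of the zeros.** Suppose that $a_{lm}=0$ and $a_{ml}\ne0$. The form $h_l+h_m$ does not vanish on $k_m$, so (2.4) and (2.7) give $X_mf_l=0$. Put $g_n=X_m^nX_lf_m$. By (2.7),

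$$D_{h_l+h_m}g_0=a_{ml}(f_l-f_m)\neq0.$$

The right-hand side is annihilated by $X_m$. Therefore

$$D_{h_l+(n+1)h_m}g_n+\tfrac12n(n+1)a_{mm}\,g_{n-1}=0,\qquad n\ge1.$$

Since $g_0\ne0$, no $g_n$ vanishes. This contradicts (2.8).

Steps (a)–(c) prove the following.

**Theorem 1.** *Let $HK$ be irreducible, with any range of indices. If (1.1) has a non-elementary symmetry, then no $a_{mm}$ vanishes and $C$ is a generalized Cartan matrix: its off-diagonal entries are nonpositive integers, and $C_{lm}=0$ if and only if $C_{ml}=0$.*

## 3. Symmetries of Finite Generalized Toda Field Theories

### 3.1 General results

Multiplying $k_m$ by a nonzero constant multiplies $X_m$ by the same constant and leaves (2.5) unchanged. In studying (2.5) we may thus assume that $HK=C$ is a generalized Cartan matrix.

We use the following facts [17, Theorem 4.3 and Lemma 4.4]. An irreducible generalized Cartan matrix of finite size is of finite, affine or indefinite type.

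- For finite or affine type, $v>0$ and $Cv\le0$ imply that $C$ is affine and $Cv=0$. All proper connected subdiagrams are of finite type.
- For indefinite type, some $t>0$ satisfies $Ct<0$, and no nonzero $v\ge0$ satisfies $Cv\geq0$.

We shall prove that *if the Dynkin diagram of $C$ contains a finite connected subdiagram of indefinite type, then all $f_m$ coincide.* The range of indices may be infinite in this statement.

**(a) Passage to an invertible submatrix.** Choose a minimal connected set $J$ of indices such that $C_J$ is indefinite. We claim that $\det C_J\neq0$.

Suppose that $C_Jv=0$ with $v\ne0$. Then $v$ has entries of both signs. Let $J_+$ be a connected component of the set where $v>0$, and let $v_+$ be the restriction of $v$ to it. We have $C_{J_+}v_+\le0$. By minimality $J_+$ is affine and equality holds, so $v$ vanishes at every neighbour of $J_+$. Adjoining one such neighbour gives an indefinite connected set that omits the negative entries of $v$. This contradicts minimality.

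It follows that $V=V_J\oplus V^J$, where $V_J$ is spanned by the $k_j$ and $V^J$ is the common kernel of the $h_j$, for $j\in J$. Near any given point, replace the $V^J$-components of $p_1,p_2,\dots$ by the successive derivatives of a polynomial in $x$, chosen to match that point up to the order that occurs. This substitution commutes with $D$ and with $X_j$ for $j\in J$, so it preserves (2.7) for indices in $J$.

Define a $V_J$-valued function $\varphi$ by $h_j(\varphi)=D_{h_j}f_j$. Then (2.7) says that $X_j\varphi=k_jf_j$.

In view of Section 2.2(a), it is enough to treat the following case: $C$ is indefinite and invertible, the $k_m$ form a basis of $V$, the $h_m$ form a basis of $V^*$, and

$$X_m\varphi=k_mf_m,\qquad D_{h_m}f_m=h_m(\varphi).\tag{3.1}$$

**(b) Symmetrizable $C$.** Let $\mathfrak g$ be the real Kac–Moody algebra with Cartan subalgebra $V$ and Chevalley generators satisfying

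$$[e_l^+,e_m^-]=\delta_{lm}k_m,\qquad[v,e_m^\pm]=\pm h_m(v)e_m^\pm.$$

Let $\mathfrak g_{-n}$ be the sum of the root spaces of height $-n$, and put $\Lambda=\sum e_m^-$. We need two facts [17, Lemma 1.5 and Theorem 11.7].

- An element of $\mathfrak g_{-n}$, $n\geq1$, that commutes with all $e_m^+$ is zero.
- There is a symmetric form for which distinct root spaces are orthogonal and $\operatorname{ad}e_m^\pm$ are mutually adjoint. It is positive definite on $\bigoplus_{n\geq1}\mathfrak g_{-n}$.

We construct $\mathfrak g_{-n}$-valued functions $Z_n$, in the spirit of the resolvents of [8], such that

$$(D-\operatorname{ad}p)Z_n=[\Lambda,Z_{n-1}],\qquad[e_m^+,Z_n]=X_mZ_{n-1}.\tag{3.2}$$

For $Z_0=\varphi$ and $Z_1=\sum f_me_m^-$ this is (3.1). Suppose that (3.2) holds for some $n\ge1$. Applying $X_m$ to its first equation gives

$$(D_{h_m}-\operatorname{ad}p)X_mZ_n=[k_m,Z_n]+[\Lambda,[e_m^+,Z_n]]=[e_m^+,[\Lambda,Z_n]].\tag{3.3}$$

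Let $\beta$ be a sum of $n+1$ simple roots. Let $Y_\beta$ be the tuple, indexed by $m$, of the components of $X_mZ_n$ of weight $h_m-\beta$. Let $\iota$ be the injective map $z\mapsto([e_m^+,z])_m$ on the possibly zero space of weight $-\beta$. Then (3.3) reads

$$D_\beta Y_\beta=\iota\big([\Lambda,Z_n]_{-\beta}\big).$$

Since $\beta\ne0$, property (2.4) shows that every linear form vanishing on the image of $\iota$ vanishes on $Y_\beta$. So $Y_\beta=\iota(z_\beta)$ for a unique $z_\beta$, and $Z_{n+1}=\sum_\beta z_\beta$ satisfies (3.2).

By (2.8), the second equation of (3.2) and the first quoted fact, $Z_n=0$ for large $n$. The last nonzero $Z_n$ therefore commutes with $\Lambda$.

We show that $\operatorname{ad}\Lambda$ is injective on $\mathfrak g_{-n}$ for $n\geq2$. The argument is related to the use of unitarity by Nicolai and Olive [18]. Choose $t_m>0$ so that $\tau=\sum t_mk_m$ has $h_l(\tau)<0$ for all $l$. On the space of weight $-\sum\beta_mh_m$, multiply the form by $\prod t_m^{\beta_m}$. The adjoint of $\operatorname{ad}\Lambda$ becomes $\operatorname{ad}E$, where $E=\sum t_me_m^+$ and $[E,\Lambda]=\tau$.

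The operator $\operatorname{ad}\tau$ is positive on negative root spaces. Hence, for $0\neq z\in\mathfrak g_{-n}$ with $n\ge2$,

$$\|[\Lambda,z]\|^2=\|[E,z]\|^2+(z,[\tau,z])>0.$$

It follows that $Z_2=0$. Then $X_mf_l=0$ for all $l,m$, and (2.7) shows that the $f_m$ coincide.

**(c) Nonsymmetrizable $C$.** No such form is available here, and we use the Weyl group instead. The underlying idea, that infinite irreducible reflection groups have few invariants, is familiar from [19]. We prove what is needed directly. Note that $\dim V\ge3$, since generalized Cartan matrices of size 2 are symmetrizable.

*Step 1. Pencils of roots.* Let $W$ be generated by the reflections $s_mv=v-h_m(v)k_m$. A subspace invariant under $s_m$ either contains $k_m$ or lies in $\ker h_m$. As $C$ is irreducible and invertible, $W$ acts irreducibly on $V$ and on $V^*$.

The group $W$ preserves no nonzero symmetric bilinear form $S$. Such a form would be nondegenerate and would satisfy $2S(k_m,v)=S(k_m,k_m)h_m(v)$, so the numbers $S(k_m,k_m)$ would symmetrize $C$. In particular $W$ is infinite.

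Let $Q=\bigoplus\mathbb Zh_m$. Let $W'$ be the normal subgroup of finite index that acts trivially on $Q/6Q$. Take a minimal nonzero $W'$-invariant subspace $U$ of $Q\otimes\mathbb Q$.

If $\dim U=1$, then $W'$ acts by signs on each line $wU$. These lines span, so $W'$ would be finite, which is impossible. Thus $\dim U\ge2$. Then $U\cap s_mU\neq0$, so $s_mU=U$ for every $m$, and $U$ is the whole space. Hence $W'$ is irreducible over $\mathbb Q$ on this space and on its dual. In particular, $W'h_1$ spans $V^*$ and $W'k_1$ spans $V$.

A real root $\gamma=wh_m$ has a well-defined coroot $\gamma^\vee=wk_m$ and reflection $s_\gamma=ws_mw^{-1}$. The only roots proportional to it are $\pm\gamma$ [17, §5.1]. Put $\alpha=h_1$, and let $\beta\in W'\alpha$ with $\beta\ne\pm\alpha$.

The integers $a=\beta(\alpha^\vee)$ and $a'=\alpha(\beta^\vee)$ are both congruent to 2 modulo 6. On the plane spanned by $\alpha$ and $\beta$, the map $s_\alpha s_\beta$ is not the identity, and it has determinant 1 and trace $aa'-2$. This trace equals 2 or exceeds 2 in modulus, so the map has infinite order.

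The orbits of $\alpha$ and $\beta$ under $\langle s_\alpha,s_\beta\rangle$ therefore contain infinitely many pairwise nonproportional roots. For each of them,

$$\gamma=s\alpha+t\beta,\qquad\gamma^\vee\ \text{ is proportional to }\ s\,a'\alpha^\vee+t\,a\beta^\vee,\tag{3.4}$$

because the linear map $\alpha\mapsto a'\alpha^\vee$, $\beta\mapsto a\beta^\vee$ commutes with both reflections.

*Step 2. Equivariant polynomials.* Let $W$ act on all $p_j$ simultaneously, and let $G(p_1,p_2,\dots)$ be a $W$-equivariant polynomial map. We claim:

1. If $G$ is $V$-valued and $h_m(p)$ divides $h_m(G)$ for all $m$, then $G=\lambda p$ for a polynomial $\lambda$.
2. If $G$ is $V^*$-valued and $h_m(p)$ divides $G(k_m)$ for all $m$, then $G=0$.

In both cases equivariance extends the divisibility to all real roots.

In the first case, $\alpha(G)\beta(p)-\beta(G)\alpha(p)$ vanishes on the infinitely many hyperplanes $\gamma(p)=0$ from (3.4), and so it is zero. With $\lambda=\alpha(G)/\alpha(p)$, we get $\beta(G)=\lambda\beta(p)$ for all $\beta\in W'\alpha$. These roots span $V^*$, which proves the first claim.

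In the second case the same argument applies to $a'G(\alpha^\vee)\beta(p)-aG(\beta^\vee)\alpha(p)$. Put $\lambda=G(\alpha^\vee)/\alpha(p)$. Then each $G(\beta^\vee)$ is $\lambda$ times a linear form in $p$. The coroots $\beta^\vee$ span $V$, so $G=\lambda B(p,\cdot)$ for a bilinear form $B$.

Suppose that $G\ne0$. Then $B(k_1,k_1)=2$. The values of $G$ span $V^*$ by irreducibility, so $B$ is nondegenerate. By equivariance, the invertible linear maps $p\mapsto B(s_mp,s_m\,\cdot)$ and $p\mapsto B(p,\cdot)$ take proportional values at generic $p$. They therefore differ by a constant factor, which must be $\pm1$.

The factor $-1$ would make $B$ vanish on the hyperplane $\ker h_m$. This is impossible for a nondegenerate form in dimension at least 3. So $B$ is invariant, and $B+B^T\ne0$ contradicts Step 1.

*Step 3. Polynomial integrals are constant.* Fix $m$, and put $\rho=h_m(p)$ and $\zeta=D\rho-\rho^2/2$. Let $\omega$ run over a basis of the forms vanishing on $k_m$. The elements $\rho$, $D^j\zeta$ $(j\geq0)$ and $\omega(p_j)$ $(j\ge1)$ freely generate the polynomial ring in the $p_j$. In these variables $X_m=2\,\partial/\partial\rho$.

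Call the part of highest total degree in the $p_j$ the *leading part*. That of $D^j\zeta$ is $-D^j(\rho^2)/2$. The elements $D^j(\rho^2)$ and $\omega(p_j)$ are algebraically independent; let $R_m$ be the algebra they generate. The leading part of any polynomial annihilated by $X_m$ thus lies in $R_m$. All elements of $R_m$ are invariant under $s_m$.

Suppose that $P\in\bigcap_mR_m$ has order $r\geq1$. Then $G=\partial P/\partial p_r$ is nonzero and equivariant. As an element of $R_m$, the polynomial $P$ involves $D^{r-1}\rho$ only through $D^{r-1}(\rho^2)$, whose derivative in that variable is $2\rho$. So $h_m(p)$ divides $G(k_m)$, contrary to Step 2. Hence

$$\bigcap_mR_m=\mathbb R,\tag{3.5}$$

and every integral that is a polynomial in the $p_j$ with constant coefficients is constant.

*Step 4. The $f_m$ are polynomial.* Give $p_j$ weight $j$. On the complex affine space with coordinates $p_1,\dots,p_r$, the $X_m$ are polynomial vector fields of weight $-1$. They generate the Lie algebra of a unipotent algebraic group.

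For such a group, rational invariants are quotients of polynomial invariants, rational invariants separate generic orbits, and all orbits are closed [20]. By Step 3 there is a dense orbit, so the action is transitive.

The iterated commutators of the $X_m$ therefore span every tangent space. By the Nullstellensatz, each coordinate derivative is a combination of them with polynomial coefficients, which may be taken weight-homogeneous. Polynomials have nonnegative weight. So a product of $n$ coordinate derivatives is a combination of words of length at least $n$ in the $X_m$.

By (2.8), each $f_m$ is a polynomial in the $p_j$, with coefficients depending on $x$. We also see that *every smooth integral is a function of $x$ alone.*

*Step 5. Conclusion.* We may assume that the $f_m$ are not all zero. Let $d$ be their largest degree, and fix a value of $x$ at which it is attained. Let $\hat f_m$ be the part of $f_m$ of degree $d$. By (3.1), $\varphi$ has degree $d+1$, and its leading part $\hat\varphi$ satisfies

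$$h_m(\hat\varphi)=h_m(p)\hat f_m.$$

The field $X_m$ annihilates $f_m$, and it annihilates $\omega(\varphi)$ whenever $\omega(k_m)=0$. Thus $\hat f_m$ and $\omega(\hat\varphi)$ lie in $R_m$, and $\hat\varphi$ is equivariant.

Step 2 gives $\hat\varphi=\lambda p$, so $\lambda=\hat f_m$ for every $m$. By (3.5), $d=0$. Then $X_mf_l=0$ for all $l,m$, and the $f_m$ coincide by (2.7).

Combining (a)–(c) with Theorem 1, we obtain the main result.

**Theorem 2.** *Consider a theory (1.1) with finitely many fields and irreducible $HK$. Unless $C$ is defined and is a Cartan matrix of finite or affine type, every symmetry, of any order, has the elementary form (1.3).*

We make this explicit when $\operatorname{rank}H=\operatorname{rank}K=N$, that is, when there are no gauge directions and no free fields. Then $L=0$. Suppose that all symmetries are elementary.

If $\mathbf 1\notin\operatorname{Im}H$, then (1.3) forces $D_xf+D_y\bar f=0$ and $\psi+\bar\psi=0$. Separating the variables gives

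$$\varphi=(c_0x+c_1)u_x+(c_2-c_0y)u_y.\tag{3.6}$$

If $Hb=\mathbf 1$, then (1.3) becomes

$$\varphi=(u_x+bD_x)f+(u_y+bD_y)\bar f,\qquad D_yf=D_x\bar f=0.\tag{3.7}$$

Suppose further that the theory is *Lagrangian* in the sense of [1]. This means that $V$ has a nondegenerate symmetric form with $\langle k_m,\cdot\rangle$ proportional to $h_m$ for each $m$. By (2.2), the energy-momentum tensor

$$T=\tfrac12\langle u_x,u_x\rangle-\langle b,u_{xx}\rangle\tag{3.8}$$

is an integral. To find all integrals we turn them into symmetries, as in [5].

Let $I$ be an integral, put $I_*=\sum_j(\partial I/\partial p_j)D^{j-1}$, and let $\dagger$ denote the formal adjoint. For any $\xi(x)$ we have, off shell,

$$D_y(\xi I)=\xi\,I_*(u_{xy}-F).$$

So $I_*^\dagger\xi$ is the characteristic of a conservation law. By Noether's theorem [16, §5.3], it equals $\langle\varphi,\cdot\rangle$ for a symmetry $\varphi$ with components in $\mathcal P$.

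This symmetry satisfies (2.5) with $\gamma_m=0$ and all $f_m$ equal. Hence $\varphi=(p+bD)f$, that is, $I_*^\dagger\xi=T_*^\dagger f$. The equation $X_m\varphi=k_mf$ shows that $f=\mathcal G\xi$ for a differential operator $\mathcal G$ with coefficients in $\mathcal P$. Therefore $I_*=\mathcal G^\dagger\circ T_*$.

Thus $dI$ is a combination of $dx$ and the $d(D^jT)$. Since $b\ne0$, the functions $x,T,DT,\dots$ form part of a coordinate system. So $I$ is locally a function of them.

It remains to check that the exceptions in Theorem 2 are genuine under the rank assumption.

- For finite type, the theory is Lagrangian, $H$ is invertible, and there are $N\ge2$ differentially independent integrals [3, 4]. By the preceding argument, not all symmetries are elementary.
- For affine type, a positive combination of the $h_m$ vanishes. So $\mathbf 1\notin\operatorname{Im}H$, and the elementary symmetries are (3.6). The modified Drinfeld–Sokolov flows give symmetries of arbitrarily high order [7]–[9].

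**Theorem 3.** *Let $HK$ be irreducible and $\operatorname{rank}H=\operatorname{rank}K=N<\infty$. Non-elementary symmetries exist if and only if $C$ is a Cartan matrix of finite or affine type. In every other case the following hold.*

1. *If $\mathbf 1\notin\operatorname{Im}H$, the full symmetry algebra is the Poincaré algebra (3.6).*
2. *If $Hb=\mathbf 1$, the symmetries are exactly those of (3.7).*
3. *If $Hb=\mathbf 1$ and the theory is Lagrangian, the integrals are, locally, the functions of $x,T,D_xT,D_x^2T,\dots$*
4. *If $C$ is an invertible nonsymmetrizable generalized Cartan matrix, the integrals are the functions of $x$, and every symmetry is a point symmetry.*

The last statement uses Step 4 of (c), which did not rely on the minimality of $J$.

### 3.2 Special cases

**1. One field.** For $u_{xy}=\sum k_me^{h_mu}$ with $M\ge2$, we have $C_{lm}=2h_l/h_m$. The off-diagonal entries are all negative integers only when $M=2$ and $h_2/h_1\in\{-1,-2,-\tfrac12\}$. These are the sinh-Gordon and Tzitzéica types, in agreement with [10].

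**2. Toda theories of indefinite type.** Take $K=I$, and let $H$ be an invertible irreducible generalized Cartan matrix of indefinite type. By Section 3.1(a), this includes every hyperbolic matrix, for example $E_{10}$.

If $H$ is symmetrizable, all chiral currents are functions of $x$ and of $T$ and its derivatives. Otherwise they are functions of $x$ alone. This extends the computation of [13] from spins 3 and 4 to all spins. It proves the non-integrability conjectured there, in the sense of local currents and local symmetries.

**3. A non-Lagrangian theory with a current of spin 3.** Consider

$$\begin{aligned}u_{1,xy}&=e^{-u_1-u_2}+e^{-2u_1-u_2},\\u_{2,xy}&=e^{-u_1-u_2}+2e^{-2u_1-u_2}+e^{u_2-u_3},\\u_{3,xy}&=-e^{u_2-u_3}.\end{aligned}$$

Number the exponentials as they appear in the second line. Then $HK$ is irreducible and nonsymmetrizable, and $C_{21}=3$. All symmetries are given by (3.7), with $b=(0,-1,-2)^T$.

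They are not all point symmetries, because

$$I=(D+u_{3,x})(D+u_{2,x})\,u_{1,x}$$

is an integral. Indeed, $X_1$ and $X_2$ annihilate $u_{3,x}$ and $(D+u_{2,x})u_{1,x}$. The field $X_3$ annihilates $u_{1,x}$ and the coefficients of the operator $(D+u_{3,x})(D+u_{2,x})$. This is why (1.3) must allow arbitrary integrals.

## 4. Symmetries of Infinite and Semi-Infinite Toda Field Theories

### 4.1 General results

Let there be infinitely many exponentials, and suppose that a non-elementary symmetry exists. By Theorem 1 and Section 3.1(a)–(c), every finite connected subdiagram of $C$ is of finite or affine type. Each lies in a larger one, so each is of finite type. The list of finite Dynkin diagrams then leaves the two-sided chain $A_\infty$ and the one-sided diagrams $A_{\infty+}$, $B_\infty$, $C_\infty$ and $D_\infty$.

More can be said for the band matrices in Theorem 1 of [1]. There $n,m\in\mathbb Z$, the row $h_m$ is supported on $[m+\sigma_1,m+\sigma_2]$, and the column $k_m$ is supported on $[m+\tau_1,m+\tau_2]$. All end entries are nonzero.

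Put $d=\sigma_2-\tau_1$. Then $a_{m-d,m}\ne0$, and $a_{lm}=0$ for $l<m-d$. Irreducibility gives $d\ge1$, so the diagram contains the two-sided infinite path $d\mathbb Z$. Of the five diagrams only $A_\infty$ contains such a path, and the path exhausts it. A non-elementary symmetry therefore requires $d=1$, with $C$ the standard $A_\infty$ matrix.

These lattices have no integrals other than functions of $x$. Suppose that $I$ is another integral. Let $n$ be the largest index such that $I$ involves a derivative of $u_n$, and put $m=n-\tau_1$. By (2.2),

$$0=X_mI=K_{nm}\sum_{j\ge1}\big[(D+h_m(p))^{j-1}1\big]\frac{\partial I}{\partial(\partial_x^ju_n)}.$$

The bracket has degree exactly $j-1$ in $u_{n+d,x}$, a variable absent from $I$. All the derivatives in the sum must therefore vanish, a contradiction. So the elementary symmetries of these lattices are point symmetries.

**Theorem 4.** *Consider an infinite or semi-infinite theory (1.1) with irreducible $HK$. Every symmetry is elementary unless $C$ is the Cartan matrix of $A_\infty$, $A_{\infty+}$, $B_\infty$, $C_\infty$ or $D_\infty$.*

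*For two-sided band matrices as above, every symmetry is one of the point symmetries found in [1], unless $C$ is tridiagonal with rows $(-1,2,-1)$.*

### 4.2 Special cases

**1. Interactions of longer range.** For band matrices, $HK$ has width $(\sigma_2-\sigma_1)+(\tau_2-\tau_1)+1$. If $HK$ is irreducible and this width exceeds 3, the lattice has only point symmetries, whatever the coupling constants.

**2. Boundary terms for the Toda chain.** Take $u_{n,xy}=e^{u_{n-1}-u_n}-e^{u_n-u_{n+1}}$ for $n\ge2$, and

$$u_{1,xy}=\sum_{i=1}^sc_ie^{-\lambda_iu_1}-e^{u_1-u_2},$$

with $s\geq1$, nonzero $c_i$, and distinct nonzero $\lambda_i$. The entries of $C$ that link the $i$-th boundary term to $e^{u_1-u_2}$ are $-\lambda_i$ and $-2/\lambda_i$. Those that link two boundary terms are $2\lambda_i/\lambda_j$.

A non-elementary symmetry thus requires $s=1$ and $\lambda_1\in\{1,2\}$. These are the $B_\infty$ and $C_\infty$ cut-offs considered in [1].

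## 5. Conclusions

For irreducible couplings, formula (1.3) describes the local symmetries of all orders once its arbitrary functions may depend on integrals. The only possible exceptions are the finite and affine Cartan matrices and five infinite diagrams. It was observed in [1] that conformal invariance is far more common in this class than integrability. Theorem 3 locates the boundary exactly, in terms of symmetries, for finite theories without gauge directions or free fields.

Some questions remain. If $HK$ is reducible, our arguments apply to each irreducible principal submatrix, but they do not describe how the blocks interact. We have not classified the integrals in all cases, and the third example of Section 3.2 shows that unexpected ones occur. Theorem 4 gives a necessary condition only. Nonlocal symmetries, including those that involve infinite sums over the lattice, have not been considered.

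## References

1. S. Lafortune, P. Winternitz and L. Martina, Point symmetries of generalized Toda field theories, *J. Phys. A* **33** (2000) 2419; nlin/0004022.
2. L. Martina, S. Lafortune and P. Winternitz, Point symmetries of generalized Toda field theories II, *J. Phys. A* **33** (2000) 6431; nlin/0004023.
3. A. N. Leznov and M. V. Saveliev, *Group-Theoretical Methods for Integration of Nonlinear Dynamical Systems*, Birkhäuser, 1992.
4. A. B. Shabat and R. I. Yamilov, *Exponential systems of type I and the Cartan matrices*, preprint, Ufa, 1981.
5. V. V. Sokolov and S. Ya. Startsev, Symmetries of nonlinear hyperbolic systems of the Toda chain type, *Theor. Math. Phys.* **155** (2008) 802.
6. A. V. Mikhailov, M. A. Olshanetsky and A. M. Perelomov, Two-dimensional generalized Toda lattice, *Commun. Math. Phys.* **79** (1981) 473.
7. G. Wilson, The modified Lax and two-dimensional Toda lattice equations associated with simple Lie algebras, *Ergodic Theory Dynam. Systems* **1** (1981) 361.
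8. V. G. Drinfeld and V. V. Sokolov, Lie algebras and equations of Korteweg–de Vries type, *J. Soviet Math.* **30** (1985) 1975.
9. B. Feigin and E. Frenkel, Kac–Moody groups and integrability of soliton equations, *Invent. Math.* **120** (1995) 379.
10. A. V. Zhiber and A. B. Shabat, Klein–Gordon equations with a nontrivial group, *Dokl. Akad. Nauk SSSR* **247** (1979) 1103.
11. A. N. Leznov, V. G. Smirnov and A. B. Shabat, The group of internal symmetries and the conditions of integrability of two-dimensional dynamical systems, *Theor. Math. Phys.* **51** (1982) 322.
12. D. V. Millionshchikov and S. V. Smirnov, Characteristic algebras and integrable exponential systems, *Ufa Math. J.* **13**:2 (2021) 41.
13. R. W. Gebert, T. Inami and S. Mizoguchi, The Painlevé property, W algebras and Toda field theories associated with hyperbolic Kac–Moody algebras, hep-th/9503176.
14. A. Fring and S. Whittington, Lorentzian Toda field theories, arXiv:2005.13582.
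15. A. Litvinov and L. Spodyneiko, On W algebras commuting with a set of screenings, arXiv:1609.06271.
16. P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993.
17. V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
18. H. Nicolai and D. I. Olive, The principal SO(1,2) subalgebra of a hyperbolic Kac–Moody algebra, hep-th/0107146.
19. Y. Benoist and P. de la Harpe, Adhérence de Zariski des groupes de Coxeter, *Compositio Math.* **140** (2004) 1357.
20. V. L. Popov and E. B. Vinberg, Invariant theory, in *Algebraic Geometry IV*, Encyclopaedia Math. Sci. **55**, Springer, 1994, §§1–3.
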